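# The optimal Jarzynski protocol: exact finite-time limits on the fluctuations of work

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped Langevin system is driven between two given potentials in time $T$. The least possible mean work is known to be given by optimal transport. The accuracy of Jarzynski's free energy estimator, however, depends on the exponential moments and the tail of the work. We solve both optimization problems exactly, for arbitrary smooth end potentials on any closed Riemannian manifold and for every $T$. In particular, we find the minimal variance of Jarzynski's estimator and, on the flat torus, a protocol attaining it. We also obtain the optimal acceptance rate of nonequilibrium Monte Carlo moves and two-sided bounds on the number of trajectories that the best protocol needs. For the expansion of a harmonic trap we find the exact critical duration up to which every protocol has infinite variance.

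## 1. The problem and previous results

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, with distance $d$ and diameter $D$. The basic example is a periodic simulation box. Let $U_0,U_1\in C^\infty(M)$, and set
$$\mu_i=e^{-U_i}/Z_i,\qquad Z_i=\int e^{-U_i},\qquad \Delta F=-\log (Z_1/Z_0).$$
We identify measures with their densities and write $\mathcal W_1,\mathcal W_2$ for the Wasserstein distances.

A *protocol* of duration $T$ is a potential $V_t(x)$ with $V_{0-}=U_0$ and $V_{T+}=U_1$ that is smooth on each of finitely many closed time intervals subdividing $[0,T]$. Let $P$ be the law of the diffusion $X$ with $X_0\sim\mu_0$ and generator
$$L_t=\Delta-\nabla V_t\cdot\nabla .$$
Energies are in units of $k_BT$, and a position-dependent diffusion matrix is absorbed into the metric. The work and the normalized Jarzynski weight are
$$W=\int_0^T\partial_tV_t(X_t)\,dt+\sum_t (V_{t+}-V_{t-})(X_t),\qquad \ell=e^{-(W-\Delta F)} .$$
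Jarzynski's equality [1] says that $\mathbb E\,\ell=1$. The relative error of the estimate of $e^{-\Delta F}$ from $N$ independent trajectories is $\bar\ell_N-1$, where $\bar\ell_N$ is the sample mean of $\ell$. We ask how small the choice of protocol can make this error.

**The mean work.** Schmiedl and Seifert [2] minimized it for harmonic traps. Aurell, Mejía-Monasterio and Muratore-Ginanneschi [3] reduced the general case to optimal transport (see also [4, 5]):
$$\inf_V\mathbb E[W-\Delta F]=\min_\rho\big\{\mathcal W_2^2(\mu_0,\rho)/T+\mathrm{KL}(\rho\,\|\,\mu_1)\big\}.$$

**The variance.** The paper [3] also posed the problem of optimizing $\mathbb E e^{-\lambda W}$, in particular the variance of Jarzynski's estimator. It derived formal stationarity equations and concluded that they "are not immediately solved, and deserve further study". Hartmann, Schütte and Zhang [6, Remark 4] raise the variance problem again and leave it open. Fluctuations have been optimized numerically in specific models [7, 8] and perturbatively, for example in [9].

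**The tail.** Jarzynski's equality gives $P(W\le w)\le e^{w-\Delta F}$, which is sharp in infinite time for $w<\Delta F$ [10]. Miller and Perarnau-Llobet [11] derived slow-driving corrections for systems with finitely many levels.

**Complexity.** For a fixed sampler with concentrated log-weights, Chatterjee and Diaconis [12] showed that about $\exp\mathbb E[\ell\log\ell]$ samples are necessary and sufficient. Guo, Tao and Chen [13] considered driving along a given curve of Wasserstein action $\mathcal A\ge\mathcal W_2^2(\mu_0,\mu_1)$. They proved that $T=32\mathcal A/\varepsilon^2$ gives $P(|\ell-1|\le\varepsilon)\ge3/4$.

To my knowledge, neither the optimal variance nor the optimal tail was known at finite $T$.

## 2. Results

For a probability measure $\nu$ write
$$[F]^\nu_s=\frac1s\log\int e^{sF}d\nu\quad(s\neq0),\qquad [F]^\nu_0=\int F\,d\nu .$$
For every $s$, this is increasing in $F$ and commutes with adding constants. Define
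$$\mathcal D_\lambda(V)=\frac{\log\mathbb E\,\ell^\lambda}{\lambda(\lambda-1)},$$
extended by continuity to $\mathcal D_0=\mathbb E[W-\Delta F]$ and $\mathcal D_1=\mathbb E[\ell\log\ell]$. Let
$$Q_tf(y)=\inf_x\{f(x)+d(x,y)^2/t\}$$
be the Hopf–Lax semigroup.

**Theorem 1 (all exponential moments).** *For every $T>0$ and $\lambda\in\mathbb R$,*
$$\inf_V\mathcal D_\lambda(V)=J_\lambda:=\max\Big\{[g]^{\mu_1}_{\lambda-1}-[f]^{\mu_0}_{\lambda}\ :\ f,g\in C(M),\ g(y)-f(x)\le \frac{d(x,y)^2}{T}\Big\}.\tag{1}$$
*In particular, the minimal relative variance of Jarzynski's estimator is*
$$\inf_V\operatorname{Var}(\ell)=\max_f\frac{\big(\int e^{Q_Tf}d\mu_1\big)^2}{\int e^{2f}d\mu_0}-1 .$$
*On $M=\mathbb R^n/\mathbb Z^n$, every maximizer $(f,g)$ in (1) is smooth and the infimum is attained by*
$$V_t=-\log\rho_t+\big(\lambda-\tfrac12\big)Q_tf,\qquad 0<t<T.\tag{2}$$
*Here $(\rho_t)$ is the $\mathcal W_2$-geodesic from $\rho_0\propto e^{\lambda f}\mu_0$ to $\rho_T\propto e^{(\lambda-1)g}\mu_1$.*

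The cases $\lambda=0,1$ are the known mean-work theorem in dual form, for the forward and the reverse process. The other cases are new. The static expression in (1) has appeared in other contexts. For $0<\lambda<1$ it is dual to an unbalanced transport problem of the type in [14]. For $\lambda>1$ it is a hypercontractivity constant of the type in [15].

Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (the tail at every level).** *For every $T>0$ and $a>0$,*
$$\inf_V\mathbb E(\ell-a)_+=h(a):=\sup_{\operatorname{Lip}(u)\le\sqrt{2/T}}\Big\{\int\Phi(u)\,d\mu_1-a\int\Phi(u)\,d\mu_0\Big\}.\tag{3}$$

**Corollary 3.**

**(a) Sample size.** *For all $N\ge1$ and $\varepsilon>0$,*
$$2h(N)\le\inf_V\mathbb E|\bar\ell_N-1|\le 2h(\varepsilon^2N)+\varepsilon .$$
*The lower bound also holds if the protocol for each trajectory is chosen using the earlier trajectories.*

**(b) Acceptance rates and second-law violations.** *For all $w\in\mathbb R$,*
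$$\mathrm{Acc}(w):=\sup_V\mathbb E\big[1\wedge e^{w-W}\big]=e^{w-\Delta F}\big(1-h(e^{\Delta F-w})\big).$$
*This is the best Metropolis acceptance rate of a nonequilibrium candidate move [16] with bias $w$. For all $s>0$,*
$$\mathrm{Acc}(w-s)-e^{-s}\le\sup_VP(W\le w)\le\mathrm{Acc}(w).$$

**(c) Slow driving.** *For $T\ge D^2$, with absolute implied constants,*
$$\inf_V\operatorname{Var}(\ell)=\frac{2\,\mathcal W_2^2(\mu_0,\mu_1)}{T}+O\Big(\frac{D^4}{T^2}\Big),\qquad \inf_V\mathbb E|\ell-1|=\frac{2\,\mathcal W_1(\mu_0,\mu_1)}{\sqrt{\pi T}}+O\Big(\frac{D^3}{T^{3/2}}\Big).$$

**(d) Large systems.** *Take the end states $\mu_0^{\otimes m},\mu_1^{\otimes m}$ on $M^m$, and allow protocols that couple the $m$ copies arbitrarily. Let $N=\lceil e^{ms}\rceil$ with $s>0$. As $m\to\infty$, the optimal error $\inf_V\mathbb E|\bar\ell_N-1|$ tends to $0$ if $s>J_1$ and to $2$ if $s<J_1$.*

On $\mathbb R^n$ we call a protocol *admissible* if neither it nor its time reversal makes the diffusion explode. The lower bounds in (1), for bounded Lipschitz $f$, and in (3) hold for all admissible protocols. On $\mathbb R^n$ the optimal variance can be infinite.

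**Theorem 4 (a critical duration).** *On $\mathbb R$, let $U_i=k_ix^2/2$ with $k_i>0$, and put $T_c=2/k_1-4/k_0$.*

*If $T\le T_c$, every admissible protocol, harmonic or not, has $\operatorname{Var}(\ell)=\infty$.*

*If $T>T_c$, let $\alpha$ be the unique root in $(-1/T,k_0/4)$ of*
$$k_0-4\alpha=k_1(1+\alpha T)^2-2\alpha(1+\alpha T).\tag{4}$$
*Then*
$$\min_V\operatorname{Var}(\ell)=\frac{k_1(1+\alpha T)^2}{\sqrt{k_0(k_0-4\alpha)}}-1,$$
*and the minimum is attained by*
$$V_t(x)=\Big(\frac{k_0-4\alpha}{(1+\alpha t)^2}+\frac{3\alpha}{1+\alpha t}\Big)\frac{x^2}2 .$$

**Scope.** As in [3, 4], we optimize over all potentials. The lower bounds therefore apply to every restricted family of protocols. We make no claim about the cost of computing an optimal protocol. Estimators that use additional drifts and modified weights, such as those in [6], lie outside this class. On $\mathbb R^n$ we prove a matching upper bound only in the setting of Theorem 4.

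**Method.** Both lower bounds come from one pathwise identity, which produces a statistic whose law is controlled under the forward and the reverse process, whatever the protocol. For the upper bound in Theorem 1 we turn the control problem into transport with loss of mass. For Theorem 2 we move the mass in stiff traps along a $\mathcal W_1$-optimal plan.

## 3. Tools

**Time reversal.** Let $R$ be the law of $(Y_{T-t})_{0\le t\le T}$, where $Y_0\sim\mu_1$ and $Y$ has generator $L_{T-s}$ at time $s$. Crooks's relation [17, 6] is
$$dR/dP=\ell .$$
Indeed, by the formulas of Girsanov and Itô, the density of $P$ with respect to the diffusion with generator $\Delta$, started from the volume measure, is
$$Z_0^{-1}\exp\Big(-\tfrac12U_0(X_0)-\tfrac12U_1(X_T)+\tfrac12W-\int_0^T\big(\tfrac14|\nabla V|^2-\tfrac12\Delta V\big)dt\Big).$$
The reference measure is invariant under time reversal. So the density of $R$ is the same expression with $Z_1$ and $-W$ in place of $Z_0$ and $W$. This argument also applies to admissible protocols on $\mathbb R^n$.

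Reversing the protocol exchanges $\mu_0$ with $\mu_1$ and $\mathcal D_\lambda$ with $\mathcal D_{1-\lambda}$. Formulas (1) and (2) have the same symmetry, through $(f,g)\mapsto(-g,-f)$. **In proving Theorem 1 we therefore assume $\lambda>0$.** Note that
$$\lambda\mathcal D_\lambda=[\log\ell]^R_{\lambda-1}.\tag{5}$$

**Forward and backward martingales.** For smooth $\phi$ on $[0,T]\times M$, define the path functionals
$$\xi^\phi=\phi_T(X_T)-\phi_0(X_0)-\int_0^T(\partial_t\phi+L_t\phi)(X_t)\,dt,$$
$$\bar\xi^\phi=\phi_0(X_0)-\phi_T(X_T)-\int_0^T(-\partial_t\phi+L_t\phi)(X_t)\,dt,$$
$$A^\phi=\int_0^T|\nabla\phi_t|^2(X_t)\,dt .$$
Under $P$, $\xi^\phi$ is the terminal value of a continuous martingale started at $0$ with quadratic variation $2A^\phi$. The same is true of $\bar\xi^\phi$ under $R$, in reversed time. Since $A^\phi$ is bounded, for all $s\in\mathbb C$,
$$\mathbb E_P\big[e^{s\xi^\phi-s^2A^\phi}\mid X_0\big]=1=\mathbb E_R\big[e^{s\bar\xi^\phi-s^2A^\phi}\mid X_T\big].\tag{6}$$
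Subtracting the two definitions eliminates $L_t$:
$$\phi_0(X_0)+\tfrac12\xi^\phi+\int_0^T\partial_t\phi_t(X_t)\,dt=\phi_T(X_T)+\tfrac12\bar\xi^\phi .\tag{7}$$
This is the forward–backward decomposition of Lyons and Zheng [18], used here under two different measures.

**Smoothing.** Choose $K\ge0$ with $\mathrm{Ric}\ge-K$. Let $H_\varepsilon=e^{\varepsilon\Delta}$, and let $\vec H_\varepsilon$ be the Hodge heat semigroup on vector fields. Both have smooth kernels, and the kernel of $H_\varepsilon$ is positive. We use the standard facts [19]
$$\nabla H_\varepsilon=\vec H_\varepsilon\nabla,\qquad \operatorname{div}\vec H_\varepsilon=H_\varepsilon\operatorname{div},\qquad |\vec H_\varepsilon j|\le e^{K\varepsilon}H_\varepsilon|j| .\tag{8}$$
On flat spaces both operators are Gaussian convolution, and $K=0$.

We also use Kantorovich duality and the following property of the Hopf–Lax semigroup [20, Chapters 5 and 22]. If $f$ is Lipschitz, then $\phi_t=Q_tf$ is Lipschitz in $(t,x)$ and satisfies $\partial_t\phi+\frac14|\nabla\phi|^2=0$ almost everywhere.

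## 4. The lower bounds

Fix any protocol.

### 4.1 Exponential moments

For any random variable $S$ with all exponential moments under $P$ and $R$,
$$[S]^R_{\lambda-1}-[S]^P_\lambda\le\mathcal D_\lambda .\tag{9}$$
This is the variational inequality for Rényi divergence [21]. For $\lambda>1$ it is Hölder's inequality applied to $\ell\cdot e^{(\lambda-1)S}$. For $0<\lambda<1$ it is Hölder's inequality applied to $\ell^\lambda=(\ell e^{(\lambda-1)S})^\lambda(e^{\lambda S})^{1-\lambda}$. For $\lambda=1$ it is Jensen's inequality.

Let $\phi$ be smooth with $\partial_t\phi+\frac14|\nabla\phi|^2\le\delta$. Put
$$S=\phi_0(X_0)+\tfrac12\xi^\phi-\tfrac\lambda4A^\phi .$$
By (7),
$$S\ge\phi_T(X_T)+\tfrac12\bar\xi^\phi-\tfrac{\lambda-1}4A^\phi-\delta T .$$
Apply (6) under $P$ with $s=\lambda/2$ and under $R$ with $s=(\lambda-1)/2$. When $\lambda=1$, use $\mathbb E_R\bar\xi^\phi=0$ for the latter. This gives
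$$[S]^P_\lambda=[\phi_0]^{\mu_0}_\lambda,\qquad [S]^R_{\lambda-1}\ge[\phi_T]^{\mu_1}_{\lambda-1}-\delta T .$$

Now let $f$ be Lipschitz. Take
$$\phi_t=\int\theta_\varepsilon(s)\,H_\varepsilon Q_{t+s}f\,ds,$$
where $\theta_\varepsilon$ is a smooth probability density supported in $(0,\varepsilon)$. By (8) and Jensen's inequality we may take $\delta=\frac14(e^{2K\varepsilon}-1)\sup_t\|\nabla Q_tf\|_\infty^2$. Moreover, $\phi_t\to Q_tf$ uniformly as $\varepsilon\to0$. Hence (9) gives
$$\mathcal D_\lambda(V)\ge[Q_Tf]^{\mu_1}_{\lambda-1}-[f]^{\mu_0}_\lambda .\tag{10}$$
Section 5.1 shows that (1) has a maximizer with $f$ Lipschitz and $g=Q_Tf$. Thus $\mathcal D_\lambda(V)\ge J_\lambda$.

### 4.2 Tails

Let $u$ be smooth and independent of time, with $|\nabla u|^2\le2/T$. Then $A^u\le2$. Let $G$ be a standard normal variable independent of the path. By (7),
$$S:=u(X_0)+\tfrac12\xi^u+\sqrt{1-A^u/2}\;G=u(X_T)+\tfrac12\bar\xi^u+\sqrt{1-A^u/2}\;G .$$
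Integrating out $G$ and using (6), we get
$$\mathbb E_P\big[e^{s(S-u(X_0))}\mid X_0\big]=e^{s^2/2}=\mathbb E_R\big[e^{s(S-u(X_T))}\mid X_T\big].$$
So $S$ has conditional law $\mathcal N(u(X_0),1)$ under $P$ and $\mathcal N(u(X_T),1)$ under $R$. Therefore
$$\mathbb E(\ell-a)_+\ge R(S>0)-aP(S>0)=\int\Phi(u)\,d\mu_1-a\int\Phi(u)\,d\mu_0 .$$
A general $\sqrt{2/T}$-Lipschitz function $u$ is the uniform limit of $e^{-K\varepsilon}H_\varepsilon u$, and these functions satisfy the gradient bound by (8). Hence $\mathbb E(\ell-a)_+\ge h(a)$.

Both arguments apply to admissible protocols on $\mathbb R^n$, with $f$ bounded and Lipschitz, because the test functions have bounded gradients.

## 5. The upper bound in Theorem 1

### 5.1 The static problem

The objective in (1) does not decrease if we replace $g$ by $Q_Tf$ and then $f$ by $\max_y\{g(y)-d(\cdot,y)^2/T\}$. The resulting functions are $2D/T$-Lipschitz and have oscillation at most $D^2/T$. Adding a common constant to $f$ and $g$ changes nothing. A maximizer therefore exists by the Arzelà–Ascoli theorem. Since $\mu_0,\mu_1>0$, every maximizer is unchanged by these two replacements.

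Fix a maximizer, normalized so that $[f]^{\mu_0}_\lambda=0$. Then $[g]^{\mu_1}_{\lambda-1}=J_\lambda$, and
$$\rho_0=e^{\lambda f}\mu_0,\qquad\rho_T=e^{(\lambda-1)(g-J_\lambda)}\mu_1$$
are probability densities.

The constraint set is convex. Differentiating the objective along the segment towards any feasible pair $(f',g')$ gives
$$\int g'\,d\rho_T-\int f'\,d\rho_0\le\int g\,d\rho_T-\int f\,d\rho_0 .$$
Thus $(f,g)$ solves the Kantorovich dual problem for $(\rho_0,\rho_T)$. Consequently an optimal coupling $\pi$ of $\rho_0$ and $\rho_T$ satisfies
$$g(y)-f(x)=d(x,y)^2/T\qquad\pi\text{-almost everywhere}.\tag{11}$$

Set $r^*=e^{-\lambda g}\rho_T$, a continuous positive function. Since $\log(\mu_1/r^*)=g+(\lambda-1)J_\lambda$, we have
$$[\log(\mu_1/r^*)]^{\mu_1}_{\lambda-1}=\lambda J_\lambda .\tag{12}$$

### 5.2 Protocols from transport with loss of mass

**Lemma 5.** *Let $r>0$ and $\psi$ be smooth on $[0,T]\times M$, with $r_0\le\mu_0$ and*
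$$\partial_tr+\operatorname{div}(r\nabla\psi)+\lambda r|\nabla\psi|^2\le0 .\tag{13}$$
*Then the protocol $V_t=-\log r_t-\psi_t$, $0<t<T$, satisfies*
$$\lambda\mathcal D_\lambda(V)\le[\log(\mu_1/r_T)]^{\mu_1}_{\lambda-1}.$$

*Proof.* Divide (13) by $r$ and substitute $\log r=-V-\psi$. This gives
$$\partial_tV\ge-\partial_t\psi+L_t\psi+(\lambda-1)|\nabla\psi|^2 .$$
Integrating along the path,
$$\int_0^T\partial_tV\,dt\ge\psi_0(X_0)-\psi_T(X_T)-\bar\xi^\psi+(\lambda-1)A^\psi .$$
Including the two endpoint jumps, we have
$$W-\Delta F=(V_{0+}+\log\mu_0)(X_0)+\int_0^T\partial_tV\,dt-(V_{T-}+\log\mu_1)(X_T).$$
Since $r_0\le\mu_0$, it follows that
$$\log\ell\le\log(\mu_1/r_T)(X_T)+\bar\xi^\psi-(\lambda-1)A^\psi .$$
Apply $[\,\cdot\,]^R_{\lambda-1}$ to both sides. The claim follows from (5) and from (6) with $s=\lambda-1$, or from $\mathbb E_R\bar\xi^\psi=0$ if $\lambda=1$. ∎

The next lemma removes the requirement that the velocity be a gradient. It uses the logarithmic transform of a principal eigenfunction, as in Donsker–Varadhan theory [22].

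**Lemma 6.** *Let $r>0$ be a smooth function and $v$ a smooth time-dependent vector field on $[0,T]\times M$. For every $\varepsilon>0$ there is a smooth $\psi$ such that, pointwise,*
$$\operatorname{div}(r\nabla\psi)+\lambda r|\nabla\psi|^2\le\operatorname{div}(rv)+\lambda r|v|^2+\varepsilon r .$$

*Proof.* Fix $t$ and consider the self-adjoint elliptic operator
$$\mathcal S\omega=-\operatorname{div}(r\nabla\omega)+\lambda\big(\operatorname{div}(rv)+\lambda r|v|^2\big)\omega .$$
Integration by parts gives
$$\int\omega\,\mathcal S\omega=\int r\,|\nabla\omega-\lambda\omega v|^2\ge0 .$$
Its ground state $\omega$, which is smooth and positive, therefore satisfies $\mathcal S\omega\ge0$. For $\psi=\lambda^{-1}\log\omega$ we have
$$\operatorname{div}(r\nabla\omega)=\lambda\omega\big(\operatorname{div}(r\nabla\psi)+\lambda r|\nabla\psi|^2\big).$$
So the desired inequality holds at time $t$ without the term $\varepsilon r$.

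With that term, the same $\psi$ works at all nearby times. The left side is convex in $\psi$ and contains no time derivative. A finite partition of unity in time completes the proof. ∎

### 5.3 The construction

Choose measurably a minimizing constant-speed geodesic $\gamma=\gamma_{xy}:[0,T]\to M$ from $x$ to $y$. Fix $\varepsilon>0$ and put $\kappa=\lambda e^{2K\varepsilon}$. Define the mass, momentum and energy measures
$$(m_t,\ j_t,\ e_t)=\int\big(1,\ \dot\gamma(t),\ |\dot\gamma|^2\big)\,\delta_{\gamma(t)}\;e^{-\lambda f(x)-\kappa t|\dot\gamma|^2}\,d\pi(x,y).$$
They satisfy $\partial_tm+\operatorname{div}j=-\kappa e$ in the sense of distributions, and $m_0=\mu_0$. Since $T|\dot\gamma|^2=d(x,y)^2/T$, (11) gives
$$m_T\ge e^{-(\kappa-\lambda)D^2/T}\,r^* .$$

Let $r_t=H_\varepsilon m_t>0$ and $v_t=(\vec H_\varepsilon j_t)/r_t$. These are smooth in $(t,x)$, because the kernels are smooth and the geodesics have bounded speed. By (8) and the Cauchy–Schwarz inequality,
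$$r_t|v_t|^2\le e^{2K\varepsilon}H_\varepsilon e_t .$$
Using (8) once more, we obtain
$$\partial_tr+\operatorname{div}(rv)+\lambda r|v|^2\le0 .$$

Take $\psi$ from Lemma 6, and set
$$\tilde r_t=c_\varepsilon e^{-\varepsilon t}r_t,\qquad c_\varepsilon=\min_M\,(\mu_0/H_\varepsilon\mu_0).$$
Then $(\tilde r,\psi)$ satisfies the hypotheses of Lemma 5. Since $\mu_0$ and $r^*$ are continuous and positive, $\tilde r_T\ge(1-o(1))\,r^*$ uniformly as $\varepsilon\to0$. Lemma 5 and (12) give $\inf_V\mathcal D_\lambda\le J_\lambda$. This proves (1).

### 5.4 Attainment on the torus

We use Caffarelli's regularity theorem in its periodic form [23]. If two positive densities on $\mathbb R^n/\mathbb Z^n$ are $C^{k,\sigma}$, with $k\ge0$ and $0<\sigma<1$, then their quadratic Kantorovich potentials are $C^{k+2,\sigma}$. Moreover, the optimal map has a symmetric positive definite Jacobian.

Our $f$ and $g$ are Lipschitz, and $\rho_0,\rho_T$ are as regular as $f,g$. Iterating the theorem shows that all four are smooth.

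The optimal map is $x+\frac T2\nabla f(x)$, so $I+\frac t2\nabla^2f>0$ for $0\le t\le T$. By the method of characteristics, $\phi_t=Q_tf$ and $\rho_t=(\mathrm{id}+\frac t2\nabla f)_\#\rho_0$ are smooth and satisfy
$$\partial_t\phi+\tfrac14|\nabla\phi|^2=0,\qquad\partial_t\rho+\tfrac12\operatorname{div}(\rho\nabla\phi)=0 .$$
Hence $r=e^{-\lambda\phi}\rho$ and $\psi=\phi/2$ satisfy (13) with equality, with $r_0=\mu_0$ and $r_T=r^*$. The protocol of Lemma 5 is then (2), and it is optimal by (12). This completes the proof of Theorem 1. ∎

## 6. The upper bound in Theorem 2

For a protocol $V$ write
$$\mathcal E_a(V)=\mathbb E(\ell-a)_+=\sup_{0\le F\le1}\{\mathbb E_RF-a\,\mathbb E_PF\}.$$
For arbitrary probability measures $\nu_0,\nu_1$, let $h_T(\nu_0,\nu_1)$ be the right side of (3), with $a$ fixed.

This quantity is $\mathcal W_1$-continuous in both measures, since the functions $\Phi(u)$ are uniformly Lipschitz. It is continuous in $T$, since $\sup_s|\Phi(\theta s)-\Phi(s)|\to0$ as $\theta\to1$.

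### 6.1 A discrete plan

**Lemma 7.** *Let $\nu_0,\nu_1$ be probability measures with disjoint finite supports. There are finitely many minimizing geodesics $\gamma_i:[0,1]\to M$, from $x_i$ to $y_i$, and weights $p_i,q_i>0$ such that:*

1. *$\sum p_i\delta_{x_i}=\nu_0$ and $\sum q_i\delta_{y_i}=\nu_1$;*
2. *$\gamma_i(s)\ne\gamma_j(s)$ for $i\ne j$ and $0<s<1$;*
3. *with $b_i=\sqrt{2/T}\,d(x_i,y_i)$ and $G$ standard normal,*
$$\sum_i\mathbb E\big(q_ie^{b_iG-b_i^2/2}-ap_i\big)_+=h_T(\nu_0,\nu_1).$$

*Proof.* Put $\Lambda=\sqrt{2/T}$, and let $\delta>0$ be the distance between the two supports.

We first show that the supremum is attained. The test function $u=s+\Lambda\min\{d(\cdot,\operatorname{supp}\nu_0),\delta\}$ has value $\Phi(s+\Lambda\delta)-a\Phi(s)$. This exceeds $0$ for very negative $s$, and it exceeds $1-a$ for large $s$. The values $0$ and $1-a$ are the limits of the objective as $u\to-\infty$ and $u\to+\infty$. Since $\operatorname{osc}u\le\Lambda D$, maximizing sequences are bounded, and a maximizer $u$ exists.

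Let $\sigma_0=a\Phi'(u)\nu_0$ and $\sigma_1=\Phi'(u)\nu_1$. The first-order condition is
$$\int(u'-u)\,d(\sigma_1-\sigma_0)\le0\qquad\text{whenever }\operatorname{Lip}(u')\le\Lambda .$$
Taking $u'=u\pm1$ shows that $\sigma_0$ and $\sigma_1$ have equal mass. By Kantorovich–Rubinstein duality, every $\mathcal W_1$-optimal coupling of them is concentrated on the set where $u(y)-u(x)=\Lambda d(x,y)$.

Among these couplings, choose one that minimizes $\int d^2$. Write it as $\sum_i\pi_i\delta_{(x_i,y_i)}$ with distinct pairs and $\pi_i>0$. Choose minimizing geodesics $\gamma_i$, and set
$$p_i=\frac{\pi_i}{a\Phi'(u(x_i))},\qquad q_i=\frac{\pi_i}{\Phi'(u(y_i))}.$$
Property 1 is immediate.

For property 3, note that $b_i=u(y_i)-u(x_i)>0$. So the $i$-th summand equals
$$\int_{\mathbb R}\Big(q_i\Phi'(z-u(y_i))-ap_i\Phi'(z-u(x_i))\Big)_+dz .$$
The two terms agree at $z=0$, and their ratio is increasing in $z$. The integral is therefore $q_i\Phi(u(y_i))-ap_i\Phi(u(x_i))$. Summing over $i$ gives property 3.

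For property 2, suppose $\gamma_i(s)=\gamma_j(s)$ with $0<s<1$, and let $l_i,l_j>0$ be the two lengths. Then
$$d(x_i,y_j)\le sl_i+(1-s)l_j,\qquad d(x_j,y_i)\le sl_j+(1-s)l_i .$$
Exchange the destinations of a small amount of mass. Optimality for $\mathcal W_1$ forces equality in both inequalities, so the new coupling is also $\mathcal W_1$-optimal. Minimality of $\int d^2$ and strict convexity then force $l_i=l_j$. The path that follows $\gamma_i$ up to time $s$ and $\gamma_j$ afterwards is minimizing, so it has no corner. Hence $\dot\gamma_i(s)=\dot\gamma_j(s)$. This gives $\gamma_i=\gamma_j$, and so $i=j$. ∎

### 6.2 Stiff traps

**Lemma 8.** *Let $z_i:[0,T]\to M$ be finitely many smooth curves with $z_i(t)\ne z_j(t)$ for all $t$ and all $i\neq j$. Let $p,q$ be positive probability vectors, and put $c_i=\int_0^T|\dot z_i|^2dt$. There are protocols $V^k$ of duration $T$, each with its own end potentials, such that as $k\to\infty$:*

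1. *the end Gibbs measures converge weakly to $\sum p_i\delta_{z_i(0)}$ and $\sum q_i\delta_{z_i(T)}$;*
2. *$\mathcal E_a(V^k)\to\sum_i\mathbb E\big(q_ie^{\sqrt{2c_i}\,G-c_i}-ap_i\big)_+$.*

*Proof.* Choose $\delta>0$ so that $2\delta$ is less than the injectivity radius and the balls $B(z_i(t),2\delta)$ are disjoint for each $t$. Write $B_i(t)=B(z_i(t),\delta)$. Choose smooth functions $\Theta_t,\chi_t,\zeta$ such that:

- $\Theta_t=\frac12d(\cdot,z_i(t))^2$ on $B_i(t)$, and $\Theta_t\ge\delta^2/2$ outside these balls;
- $\chi_t=-\log p_i$ on $B_i(t)$;
- $\zeta=\log(p_i/q_i)$ on $B_i(T)$.

Let $V^k_t=k\Theta_t+\chi_t$, with no initial jump and with a final jump by $\zeta$. Laplace's method gives claim 1. It also shows that both end partition functions are asymptotic to $(2\pi/k)^{n/2}$, so $\Delta F\to0$.

Condition on $X_0\in B_i(0)$. The probability of this event tends to $p_i$.

*The particle follows its trap.* Let $\Gamma_t=d(X_t,z_i(t))^2$, and stop the process at time $T$ or when it leaves $B_i(t)$. Up to the stopping time,
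$$d\Gamma_t\le(C-2k\Gamma_t)\,dt+d\mathcal M_t,\qquad d\langle\mathcal M\rangle_t=8\Gamma_t\,dt,$$
where $\mathcal M$ is a martingale and $C>0$ does not depend on $k$.

Taking expectations gives $\mathbb E\int\Gamma_t\,dt\le(\delta^2+CT)/(2k)$. By Doob's inequality, $\sup|\mathcal M|\to0$ in $L^2$. The drift of $\Gamma$ is nonpositive whenever $\Gamma\ge C/(2k)$, so
$$\sup\Gamma\le\max\{\Gamma_0,\,C/(2k)\}+2\sup|\mathcal M| .$$
The right side tends to $0$ in probability. Hence the probability of leaving the ball tends to $0$, and $\sup_{t\le T}\Gamma_t\to0$ in probability.

*The work is asymptotically Gaussian.* On $B_i(t)$ put
$$\psi_t(x)=\langle\exp^{-1}_{z_i(t)}x,\ \dot z_i(t)\rangle,$$
and extend $\psi$ smoothly, independently of $k$.

On this ball $\partial_t\Theta=-\psi$. In normal coordinates $\psi$ is linear and $\nabla\Theta$ is the radial field, so $\nabla\Theta\cdot\nabla\psi=\psi$. Therefore $\partial_tV^k=-\nabla V^k\cdot\nabla\psi$ on the ball. If the particle stays in the ball, the definition of $\xi^\psi$ gives
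$$\int_0^T\partial_tV^k\,dt=\psi_T(X_T)-\psi_0(X_0)-\int_0^T(\partial_t\psi+\Delta\psi)(X_t)\,dt-\xi^\psi .$$

At $x=z_i(t)$ we have
$$\psi=0,\qquad\nabla\psi=\dot z_i,\qquad\Delta\psi=0,\qquad\partial_t\psi=-|\dot z_i|^2 .$$
So $\int\partial_tV^k\,dt+\xi^\psi\to c_i$ and $A^\psi\to c_i$ in probability. Since $A^\psi$ is bounded, (6) with imaginary $s$ shows that $\xi^\psi$ converges in law to $\mathcal N(0,2c_i)$.

Adding the final jump, we conclude that $\ell$ converges in law to
$$(q_I/p_I)\,e^{\sqrt{2c_I}\,G-c_I},$$
where $I\sim p$ is independent of $G$. This limit has mean one. Claim 2 follows from $\mathcal E_a=1-\mathbb E[\ell\wedge a]$. ∎

### 6.3 Gluing

We need two estimates. The first is that any two smooth potentials, with Gibbs measures $\mu$ and $\nu$, can be joined in time $\tau$ with
$$\inf_V\mathcal E_1(V)\le\mathcal W_2(\mu,\nu)/\sqrt{2\tau}.\tag{14}$$
Indeed, $\mathcal E_1$ is the total variation distance between $P$ and $R$, so
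$$\mathcal E_1^2\le1-\big(\mathbb E\sqrt\ell\big)^2=1-e^{-\mathcal D_{1/2}/2}\le\tfrac12\mathcal D_{1/2}.$$
By Jensen's inequality and Kantorovich duality, $J_{1/2}\le\mathcal W_2^2(\mu,\nu)/\tau$. Theorem 1 now gives (14).

The second estimate concerns the concatenation $V$ of a protocol $V'$ followed by a protocol $V''$, with matching end potentials. For all $a,b>0$,
$$\mathcal E_{ab}(V)\le\mathcal E_a(V'')+a\,\mathcal E_b(V').\tag{15}$$

To prove it, define a path measure $\Pi$ as follows. Draw the junction point from the Gibbs measure at the junction. From that point, independently run $V''$ forwards and the reverse dynamics of $V'$ backwards.

Then $R$ and $\Pi$ are obtained from $R''$ and $P''$ by attaching the first part of the path with the same kernel. Likewise, $\Pi$ and $P$ are obtained from $R'$ and $P'$ by attaching the second part with the same kernel. For $0\le F\le1$ this gives
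$$\mathbb E_RF-a\,\mathbb E_\Pi F\le\mathcal E_a(V''),\qquad\mathbb E_\Pi F-b\,\mathbb E_PF\le\mathcal E_b(V'),$$
and (15) follows.

*Proof of Theorem 2.* Fix $0<\tau<T/2$ and $\varepsilon>0$, and put $T'=T-2\tau$. Choose $\nu_0,\nu_1$ with disjoint finite supports and $\mathcal W_2(\mu_i,\nu_i)\le\varepsilon$. Apply Lemma 7 with duration $T'$.

For small $\eta>0$, let $z_i$ traverse $\gamma_i|_{[\eta,1-\eta]}$ at constant speed in time $T'$. These curves never collide, and $\sqrt{2c_i}=(1-2\eta)b_i$. Let $V^k$ be given by Lemma 8.

Precede $V^k$ by a protocol $V^-$ of duration $\tau$ starting at $U_0$. Follow it by a protocol $V^+$ of duration $\tau$ ending at $U_1$. By (15), the whole protocol satisfies
$$\mathcal E_a\le a\,\mathcal E_1(V^-)+\mathcal E_a(V^k)+\mathcal E_1(V^+).$$
Optimize $V^\pm$ using (14). Then let $k\to\infty$, and afterwards $\eta\to0$. Since weak convergence on $M$ implies $\mathcal W_2$-convergence, we obtain
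$$\inf_V\mathcal E_a(V)\le h_{T'}(\nu_0,\nu_1)+\frac{(1+a)\varepsilon}{\sqrt{2\tau}} .$$
Finally let $\varepsilon\to0$ and then $\tau\to0$. The right side tends to $h(a)$. Together with Section 4.2, this proves (3). ∎

## 7. Proofs of the consequences

### Proof of Corollary 3

**(a)** The function $x\mapsto(x-1)_+$ is superadditive on $[0,\infty)$, and $\mathbb E\bar\ell_N=1$. Hence
$$\mathbb E|\bar\ell_N-1|=2\,\mathbb E(\bar\ell_N-1)_+\ge\frac2N\sum_{i=1}^N\mathbb E(\ell_i-N)_+\ge2h(N).$$
For adaptively chosen protocols, apply Jarzynski's equality and Theorem 2 conditionally on the earlier trajectories.

For the upper bound, write $\ell=\ell\wedge a+(\ell-a)_+$. Since $\operatorname{Var}(\ell\wedge a)\le a$, we have
$$\mathbb E|\bar\ell_N-1|\le\sqrt{a/N}+2\,\mathbb E(\ell-a)_+ .$$
Take $a=\varepsilon^2N$ and optimize over $V$.

**(b)** With $a=e^{\Delta F-w}$ we have $1\wedge e^{w-W}=(\ell-(\ell-a)_+)/a$. This gives the formula for $\mathrm{Acc}$. The two-sided bound follows from
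$$\big(1\wedge e^{w-s-W}\big)-e^{-s}\le\mathbf 1_{W\le w}\le1\wedge e^{w-W}.$$

**(c)** Both (1) and the Kantorovich formula for $\mathcal W_2^2/T$ can be restricted to functions of oscillation at most $D^2/T$. Hoeffding's lemma gives $|[F]_s-[F]_0|\le|s|(\operatorname{osc}F)^2/8$. Therefore
$$|J_2-\mathcal W_2^2/T|\le\frac{3D^4}{8T^2}.$$
Since $\inf_V\operatorname{Var}(\ell)=e^{2J_2}-1$, the first expansion follows.

Next, $\inf_V\mathbb E|\ell-1|=2h(1)$. Each $\Phi(u)$ in (3) is $(\pi T)^{-1/2}$-Lipschitz, so $h(1)\le\mathcal W_1/\sqrt{\pi T}$. For the reverse bound take $u=\sqrt{2/T}\,u_0$, where $u_0$ is an optimal $1$-Lipschitz potential with $|u_0|\le D$. Then use $|\Phi(s)-\frac12-s/\sqrt{2\pi}|\le|s|^3$.

**(d)** The value of (1) on $M^m$ is $mJ_\lambda$. Sums of one-copy test functions give the lower bound. Product protocols and Theorem 1 give the upper bound.

For $\lambda>1$ we have $(\ell-a)_+\le a^{1-\lambda}\ell^\lambda$, and for $0<\lambda<1$ we have $\ell\wedge a\le a^{1-\lambda}\ell^\lambda$. Writing $h_m$ for the function (3) on $M^m$, we get
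$$h_m(e^{ms})\le e^{m(\lambda-1)(\lambda J_\lambda-s)}\quad(\lambda>1),$$
$$1-h_m(e^{ms})\le e^{m(\lambda-1)(\lambda J_\lambda-s)}\quad(0<\lambda<1).$$
By Section 5.1, $J_\lambda$ is the maximum of a jointly continuous function over a fixed compact set, so it is continuous in $\lambda$. Taking $\lambda$ near $1$ shows that $h_m(e^{ms})\to0$ for $s>J_1$ and $h_m(e^{ms})\to1$ for $s<J_1$. Now apply (a), using that $h_m$ is nonincreasing and that the error never exceeds $2$. ∎

### Proof of Theorem 4

For $-1/T<\alpha<k_0/4$, take $f=\alpha x^2$. Then $Q_tf=\alpha x^2/(1+\alpha t)$. Put $\beta=\alpha/(1+\alpha T)$ and $g=\beta x^2$.

Clipping both $f$ and $g$ to $[-m,m]$ preserves the constraint in (1) and makes them bounded and Lipschitz. Apply (10) with $\lambda=2$ and let $m\to\infty$. Whenever $2\beta<k_1$, every admissible protocol satisfies
$$\mathbb E\,\ell^2\ge\frac{\big(\int e^{g}d\mu_1\big)^2}{\int e^{2f}d\mu_0}=\frac{k_1}{k_1-2\beta}\sqrt{\frac{k_0-4\alpha}{k_0}} .\tag{16}$$

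Suppose $T\le T_c$. Then $k_1-2\beta$ has a simple zero at some $\alpha_*\in(0,k_0/4]$. The right side of (16) tends to infinity as $\alpha\uparrow\alpha_*$, including when $\alpha_*=k_0/4$. So the variance is infinite.

Suppose $T>T_c$. The left side of (4) minus the right side is a polynomial of degree at most two. It is positive at $\alpha=-1/T$ and negative at $\alpha=k_0/4$, so it has exactly one root in between. At this root,
$$k_1-2\beta=\frac{k_0-4\alpha}{(1+\alpha T)^2}>0 .$$
Thus $x\mapsto(1+\alpha T)x$ maps $\rho_0\propto e^{2f}\mu_0$ to $\rho_T\propto e^{g}\mu_1$.

The computation in Section 5.4 now applies with $\rho_t=\mathcal N\big(0,(1+\alpha t)^2/(k_0-4\alpha)\big)$. Formula (2) gives the stated protocol, up to a function of time that does not affect $W$. Its drift is linear, so it is admissible.

For $\lambda=2$, the proof of Lemma 5 needs only $\mathbb E_R[e^{\bar\xi^\psi-A^\psi}\mid X_T]\le1$. This holds because positive local martingales are supermartingales. The protocol therefore attains equality in (16), which gives the stated value. ∎
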